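\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\renewcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fz}{\mathfrak z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbK}{\mathbb K}

\begin{document}

\title[Formal and analytic linearization of Poisson structures]
{Formal and analytic linearization of Poisson structures and Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a formally linearizable analytic Poisson structure is analytically
linearizable when its linear part is of Poincar\'e type, a class which contains all
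reductive and all parabolic Lie algebras. We show that this fails for general algebraic
Lie algebras, even for nilpotent ones defined over $\mathbb Q$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Pi$ be an analytic Poisson structure near the origin of $\bbK^n$, $\bbK=\bbR$ or
$\bbC$, with $\Pi(0)=0$. Its linear part $\Pi_1$ is the Lie--Poisson structure of a Lie
algebra $\fL$, which we also call the linear part of $\Pi$. The linearization problem of
Weinstein \cite{We} asks for coordinates in which $\Pi=\Pi_1$. For semi-simple $\fL$,
formal coordinates of this kind exist by \cite{We}, and convergent ones by a theorem of
Conn \cite{Co}. Zung \cite{Zu} showed that, for any $\fL$, the part of $\Pi$ governed by a
Levi factor can be linearized analytically. What remains is the radical. There one meets
formal obstructions, and the analytic question takes the following form:
\begin{center}
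{\it if $\Pi$ is formally linearizable, is it analytically linearizable?}
\end{center}

The answer is known to be negative for structures $\partial/\partial x_0\wedge v$, where
$v$ is a vector field whose linearization diverges (see \cite{Du,DZ}). In the classical
examples of this kind the divergence is caused by the eigenvalues of $\mathrm{ad}\,x_0$,
and $\fL$ is not algebraic, i.e.\ not the Lie algebra of a linear algebraic group. For
algebraic $\fL$ the eigenvalues produce no small divisors, and one might expect
convergence, as in the theorems of Conn and Zung. We show that convergence does hold in an
analogue of the Poincar\'e domain, and that it can fail outside of it.

We say that $\fL$ is of {\it Poincar\'e type} if its complexification (or $\fL$ itself,
when $\bbK=\bbC$) contains an element $h$ with $\mathrm{ad}\,h$ diagonalizable, such that:
\begin{itemize}
\item[(P1)] the non-zero eigenvalues of $\mathrm{ad}\,h$ have positive real part;
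\item[(P2)] the centralizer of $h$ is reductive.
\end{itemize}

\begin{thm}\label{thm:conv}
An analytic Poisson structure whose linear part is of Poincar\'e type is analytically
linearizable if and only if it is formally linearizable.
\end{thm}

{\it Remarks.}

1. The class contains the reductive Lie algebras ($h=0$), all parabolic subalgebras of
semi-simple Lie algebras, the algebras $\mathfrak{aff}(n)$, and the extension of any
positively graded nilpotent Lie algebra by its grading derivation. It is closed under
direct sums. The radical may have any nilpotency class.

2. Recall that $\fL$ is formally (analytically) nondegenerate if every formal (analytic)
Poisson structure with linear part $\fL$ is linearizable in the same category. By
Theorem \ref{thm:conv}, a formally nondegenerate Lie algebra of Poincar\'e type is
analytically nondegenerate. This accounts at once for the convergence statements of Conn
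\cite{Co} for semi-simple $\fg$, of Molinier \cite{Mo} for $\fg\oplus\bbK$, and of Dufour
and Zung \cite{DZaff} for $\mathfrak{aff}(n)$. The theorem itself needs no vanishing of
cohomology.

3. The proof gives a convergence criterion valid for every $\fL$
(Proposition \ref{prop:newton}). It is a condition of Bruno's type \cite{Br} on the
singular values of the Chevalley--Eilenberg differential. The iteration is the fast
convergence method of \cite{Co,Zu}; see also R\"ussmann \cite{Ru} for formally
linearizable maps. Singular values were used as small divisors for vector fields by
Lombardi and Stolovitch \cite{LS}. For linear parts $\bbC^p\ltimes\bbC^n$, convergent
normal forms under Diophantine conditions are due to Stolovitch \cite{St}. The new point
here is the estimate of Section \ref{sec:norm}, which reduces the radical to a system of
partial differential equations with constant coefficients.
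\\

Neither (P1) nor (P2) can be dropped, even for algebraic Lie algebras defined over
$\mathbb Q$.

\begin{thm}\label{thm:div}
{\rm (a)} On $\bbK^8$, with coordinates $(e_1,e_2,e_3,q_1,q_2,q_3,c,x)$, consider the
brackets
\begin{equation}\label{eq:example}
\begin{array}{ll}
\{e_i,q_i\}=x\quad(i=1,2,3), & \{e_1,e_2\}=-q_3(1+c-q_1),\\
\{e_3,e_1\}=q_2-q_1q_2+q_1^2,\qquad & \{e_3,e_2\}=c(1-q_1),
\end{array}
\end{equation}
the brackets of all other pairs of coordinates being zero. They define a Poisson
structure with nilpotent linear part, which is formally linearizable, and
$C^\infty$-linearizable when $\bbK=\bbR$, but not analytically linearizable.

{\rm (b)} There is an analytic Poisson structure on $(\bbK^{10},0)$ which is formally but
not analytically linearizable, and whose linear part is $\bbK h\ltimes\fn$, where $\fn$
is nilpotent and defined over $\mathbb Q$, and $h$ acts diagonally on $\fn$ with non-zero
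integer eigenvalues.

{\rm (c)} Let $\theta>0$ be irrational and not a Bruno number. The $7$-dimensional
complex nilpotent Lie algebra
$$[e_i,q_i]=x,\quad [e_1,e_2]=(\theta-1)q_3,\quad [e_3,e_1]=q_2,\quad
[e_3,e_2]=\theta q_1$$
is the linear part of an analytic Poisson structure which is formally but not
analytically linearizable.
\end{thm}

Thus small divisors occur for Lie algebras in which every $\mathrm{ad}$ has zero
spectrum. The reason is that nilpotent linear parts already contain the linearization
problem for vector fields.

\begin{thm}\label{thm:vf}
To each analytic vector field $v$ on $(\bbK^n,0)$ with $v(0)=0$ one can attach an
analytic Poisson structure $\Pi_v$ on $(\bbK^{4n+4},0)$, whose linear part is nilpotent
and depends only on that of $v$, with the following properties.

{\rm (i)} If $v$ is formally (analytically) linearizable, then so is $\Pi_v$.

{\rm (ii)} If $\Pi_v$ is analytically linearizable, then so is the product of $v$ by a
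non-vanishing function. If moreover $v$ has no non-constant analytic first integral, for
instance if $v$ is non-resonant, then $v$ itself is analytically linearizable.
\end{thm}

{\it Remarks.}

1. To my knowledge, these are the first Poisson structures with an algebraic linear part
which are formally but not analytically linearizable. They are built from a classical
object, the bracket of a charged particle in a magnetic field, with the small parameter
of guiding center theory (see \cite{Li}) used as a coordinate. The divergent series
behind (a) and (b) is Euler's series, and (c) rests on the theorems of Yoccoz \cite{Yo}
and P\'erez-Marco and Yoccoz \cite{PY}.

2. These results do not decide whether an algebraic Lie algebra which is formally
nondegenerate, but not of Poincar\'e type, must be analytically nondegenerate.
\\

The same dichotomy holds for Lie algebroids. Let $A$ be an analytic Lie algebroid over
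$(\bbK^n,0)$ whose anchor vanishes at $0$. Its linear part is the action algebroid of a
linear action of the isotropy algebra $\mathfrak a$ on $\bbK^n$.

\begin{thm}\label{thm:algebroid}
If $\mathfrak a\ltimes(\bbK^n)^*$ is of Poincar\'e type and $A$ is formally linearizable,
then $A$ is analytically linearizable. On the other hand, there is a polynomial Lie
algebroid of rank $3$ over $\bbK^5$, whose linear part is a unipotent action of the
Heisenberg algebra, which is formally but not analytically linearizable.
\end{thm}

Sections \ref{sec:formal}--\ref{sec:conv} contain the proof of Theorem \ref{thm:conv}.
Theorems \ref{thm:div} and \ref{thm:vf} are proved in Section \ref{sec:div}, which does
not depend on these three sections, and Theorem \ref{thm:algebroid} in
Section \ref{sec:alg}.

\section{Formal linearization}\label{sec:formal}

The degree and the order of a multivector field will be those of its coefficients. For a
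formal vector field $Z$ of order $\geq2$, the operator $e^{L_Z}$ is the pull-back by the
time-one flow of $Z$, and every formal change of coordinates tangent to the identity
arises in this way. The linear part of a linearizing transformation is an automorphism of
the linear model. Hence, here and in Section \ref{sec:div}, we may always take linearizing
transformations to be tangent to the identity.

Let $E$ be the Euler vector field. The following criterion is well known (see \cite{Me}).

\begin{lemma}\label{lem:euler}
$\Pi$ is formally (analytically) linearizable if and only if there is a formal (analytic)
vector field $Z$ with linear part $E$, $Z(0)=0$, such that $L_Z\Pi=-\Pi$.
\end{lemma}

{\it Proof.} The condition is necessary because $L_E\Pi_1=-\Pi_1$. Conversely, by
Poincar\'e's theorem there is a unique change of coordinates tangent to the identity
which turns $Z$ into $E$, and it converges if $Z$ does. In the new coordinates
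$L_E\Pi=-\Pi$, so $\Pi$ is linear. \hfill$\square$\\

If $\Pi$ is real and a complex $Z$ satisfies this condition, then so does the real part
of $Z$. It is therefore enough to prove Theorem \ref{thm:conv} for $\bbK=\bbC$, which we
assume until the end of Section \ref{sec:conv}.

The $p$-vector fields of degree $d$ form the space $\wedge^p\fL^*\otimes S^d\fL$, on
which $[\Pi_1,\cdot]$ is, up to sign, the Chevalley--Eilenberg differential $\delta$.

\begin{lemma}\label{lem:cob}
Suppose that $\Pi=\Pi_1+R$ is formally linearizable and that $R=\sum R_d$ has order $>m$,
where $m\geq1$. Then $R_d$ is a coboundary for $m<d\leq2m$. If $Z=\sum_{m<d\le2m}Z_d$ is
any vector field with $L_{Z_d}\Pi_1=-R_d$, then $e^{L_Z}\Pi-\Pi_1$ has order $>2m$.
\end{lemma}

{\it Proof.} Write $\Pi_1=e^{L_Y}\Pi$, with $Y$ of order $j\geq2$. If $j\leq m$, the
terms of degree $j$ give $L_{Y_j}\Pi_1=0$. So we may replace $e^{L_Y}$ by
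$e^{-L_{Y_j}}e^{L_Y}$, which raises the order of $Y$. We can thus assume that $Y$ has
order $>m$. For any such $Y$ we have $e^{L_Y}\Pi=\Pi_1+R+L_Y\Pi_1$ modulo terms of degree
$>2m$. Both assertions follow. \hfill$\square$\\

Starting from a formally linearizable $\Pi^0=\Pi$, and applying the lemma with $m=2^k$, we
get vector fields $Z^k$ and Poisson structures
\begin{equation}\label{eq:rec}
\Pi^{k+1}=e^{L_{Z^k}}\Pi^k,\qquad \Pi^k-\Pi_1\ \hbox{ of order}>2^k .
\end{equation}
Each $\Pi^k$ is again formally linearizable, so the process continues {\it whichever}
primitives $Z_d$ are chosen. We will choose those of least norm.

\section{Normed primitives of coboundaries}\label{sec:norm}

Fix a Hermitian metric on $\fL$. For a homogeneous multivector field $T$, let $\|T\|$ be
the maximum of its norm on the unit ball of $\fL^*$. Denote by $\Omega(d)$ the least
number $\geq1$ such that every coboundary $T\in\wedge^2\fL^*\otimes S^{d'}\fL$, with
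$d'\leq d$, has a primitive of norm at most $\Omega(d)\|T\|$.

\begin{prop}\label{prop:poly}
If $\fL$ is of Poincar\'e type then, for a suitable metric, $\Omega(d)$ is bounded by a
polynomial in $d$.
\end{prop}

In this section we use the Fock norm on polynomials. The monomials $\xi^\alpha$ in
orthonormal coordinates are orthogonal for it, and $\|\xi^\alpha\|_F^2=\alpha!$. It is
invariant under the unitary group, and $\partial/\partial\xi_i$ is the adjoint of the
multiplication by $\xi_i$. For $g$ homogeneous of degree $s$ in $k$ variables,
\begin{equation}\label{eq:fock}
\|g\|_F^2=\frac{(s+k-1)!}{(k-1)!}\int_{|\xi|=1}|g|^2 ,
\end{equation}
where the sphere has measure $1$. The mean of $|g|^2$ on the sphere and its maximum differ
at most by the factor $\dim S^s\bbC^k$. So in degree $d$ the norms $\|\cdot\|$ and
$\|\cdot\|_F/\sqrt{d!}$ agree up to factors polynomial in $d$, and it suffices to prove
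the proposition for the Fock norm.

\begin{lemma}\label{lem:horm}
Let $A$ be a matrix of constant coefficient differential operators on $\bbC^k$, defining
a map $\bigoplus_a\bbC[\xi]\to\bigoplus_b\bbC[\xi]$ between finite sums. Suppose that $A$
preserves the degree, after the degree in each summand has been shifted by a fixed
integer. Then there is $N$ such that the non-zero singular values of $A$ in degree
$d\geq0$, for the Fock norm, are at least $(d+2)^{-N}$.
\end{lemma}

{\it Proof.} The adjoint of $A$ is the multiplication by a matrix $P$ of polynomials. It
preserves the shifted degree, and has the same non-zero singular values as $A$. We apply
the following theorem of H\"ormander \cite[Theorem 7.6.11]{Ho}, with the weight $|\xi|$.
There are constants $N_0$ and $C$ such that, for every vector $u$ of entire functions,
there is a vector $v$ of entire functions with $Pv=Pu$ and
$$\int_{\bbC^k}|v|^2e^{-|\xi|}(1+|\xi|^2)^{-N_0}\leq C\int_{\bbC^k}|Pu|^2e^{-|\xi|}.$$
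Let $u$ be homogeneous of shifted degree $d$. The weights are radial, so homogeneous
components are mutually orthogonal, and we may replace $v$ by its component of shifted
degree $d$. For a homogeneous polynomial $g$ of degree $s$, integration in polar
coordinates and (\ref{eq:fock}) show that each of the two weighted integrals of $|g|^2$
equals $\frac{(2s)!}{s!}\|g\|_F^2$, up to factors polynomial in $s$. For the entries of
$v$ and $Pu$, the difference $s-d$ is bounded. Hence $\|v\|_F\leq(d+2)^N\|Pu\|_F$.
\hfill$\square$\\

{\it Proof of Proposition \ref{prop:poly}.} Let $\fl$ be the centralizer of $h$, and
$\fn$ the sum of the other eigenspaces of $\mathrm{ad}\,h$. By (P1), $\fn$ is an ideal.
By (P2), $\fl=\fg\oplus\fz$, with $\fg$ semi-simple and $\fz\ni h$ the center of $\fl$.
Put $\fr=\fz\oplus\fn$, so that $\fL=\fg\ltimes\fr$. Choose a metric which is invariant
under a compact real form of $\fg$, and for which $\fg$, $\fz$ and the eigenspaces in
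$\fn$ are mutually orthogonal.

Fix $d$, and set $M^q=\wedge^q\fr^*\otimes S^d\fL$. The Chevalley--Eilenberg complex of
$\fL$ is the total complex of $\wedge^p\fg^*\otimes M^q$, with differential
$\delta_\fg+(-1)^p\delta_\fr$, and $\delta_\fr:M^q\to M^{q+1}$ is $\fg$-equivariant.

{\it Step 1: reduction to the radical.} Split $M^q$ orthogonally into the invariants of
$\fg$ and the sum of the non-trivial irreducible submodules. The total complex splits
accordingly.

On the second summand we use, as in \cite{Co,Zu}, the Whitehead homotopy
$\kappa=\Gamma^{-1}\sum_i\rho(a^i)\iota(a_i)$. Here $(a_i)$ and $(a^i)$ are dual bases of
$\fg$ for the Killing form, $\rho$ is the action on $M^q$, and $\Gamma$ is the Casimir
operator of $\rho$. It satisfies $\delta_\fg\kappa+\kappa\delta_\fg=\mathrm{Id}$. It
commutes with $\delta_\fr$ and lowers $p$ by one, so it also contracts the total complex.
The eigenvalues of $\Gamma$ on non-trivial irreducible modules are bounded away from
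zero, and $\rho(a^i)$ has norm $O(d)$. Thus $\kappa$ provides primitives with the bound
$O(d)$.

On the first summand, let $T=\delta(Z^{1,0}+Z^{0,1})$, where superscripts denote the
bidegree $(p,q)$. We have $T^{2,0}=\delta_\fg Z^{1,0}$. The action on the coefficients is
now trivial and $\fg^*\to\wedge^2\fg^*$ is injective, so $\|Z^{1,0}\|_F\leq C\|T\|_F$.
Since $\delta_\fg$ vanishes on invariant elements of $M^1$, we may replace $Z^{0,1}$ by
any invariant solution of $\delta_\fr Z^{0,1}=T^{0,2}$. The solution of least norm in
$M^1$ is unique, hence invariant under the compact form, hence under $\fg$. It remains to
bound from below the non-zero singular values of $\delta_\fr:M^1\to M^2$.

{\it Step 2: non-zero weights.} The action of $h$ on $M^q$ is
$\delta_\fr\iota(h)+\iota(h)\delta_\fr$. It is diagonal, with orthogonal eigenspaces. On
$\wedge^q\fr^*\otimes S^{d-j}\fl\otimes S^j\fn$, $q\leq2$, each eigenvalue is a sum of
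$j$ eigenvalues of $\mathrm{ad}\,h|_\fn$, minus at most two such eigenvalues. By (P1)
its real part tends to $+\infty$ with $j$. Therefore the non-zero eigenvalues $\mu$ are
bounded away from $0$, independently of $d$. A cocycle $T$ of weight $\mu\neq0$ has the
primitive $\iota(h)T/\mu$, whose norm is at most $C\|T\|_F$.

{\it Step 3: weight zero.} By the same argument, the weight zero occurs only for $j$ at
most some $j_0$ which does not depend on $d$. The part of $M^q$ of weight zero is thus
$$\bigoplus_{j\leq j_0}S^{d-j}\fl\otimes F^q_j ,$$
where $F^q_j$ is the part of weight zero of $\wedge^q\fr^*\otimes S^j\fn$, a fixed
finite-dimensional space. The Fock norm is the tensor product norm. Let $(\xi_i)$ be an
orthonormal basis of $\fl$. An element $y\in\fr$ acts on a product $PQ$, with $P\in S\fl$
and $Q\in S\fn$, by
$$\{y,PQ\}=\sum_i\frac{\partial P}{\partial\xi_i}\,[y,\xi_i]\,Q+P\,\{y,Q\}.$$
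Here $[y,\xi_i]\in\fn$ because $\fz$ is central in $\fl$, and $\{y,Q\}\in S\fn$. No
coefficient depends on $\xi$. So in weight zero $\delta_\fr$ is one fixed finite matrix of
constant coefficient operators in $\xi$, the same for all $d$, and it preserves the degree
shifted by $j$. Lemma \ref{lem:horm} concludes the proof. \hfill$\square$

\section{Proof of convergence}\label{sec:conv}

Theorem \ref{thm:conv} follows from Proposition \ref{prop:poly} and the next statement,
in which $\fL$ is arbitrary.

\begin{prop}\label{prop:newton}
Suppose that $\sum_k2^{-k}\log\Omega(2^k)<\infty$ for some Hermitian metric on $\fL$.
Then every formally linearizable analytic Poisson structure with linear part $\fL$ is
analytically linearizable.
\end{prop}

For a formal function, vector field or bivector field $T=\sum_{d\geq1}T_d$, put
$|T|_r=\sum\|T_d\|r^{d-1}$. Then $T$ converges if and only if $|T|_r<\infty$ for some
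$r>0$. If $T$ has order $>m$ and $s\geq0$, then
\begin{equation}\label{eq:shrink}
|T|_{re^{-s}}\leq e^{-ms}|T|_r .
\end{equation}
By Cauchy's inequality there is a constant $C\geq1$ such that
$\|L_ZT\|\leq C(a+b)\|Z\|\,\|T\|$ whenever $Z$ and $T$ are homogeneous of degrees $a$ and
$b$.

\begin{lemma}\label{lem:lie}
Let $Z$ be a vector field with terms of degrees in $(m,2m]$, and suppose that
$2Cm|Z|_r\leq\epsilon\leq1/2$. Then
$|e^{L_Z}T|_{re^{-\epsilon/m}}\leq e^{3\epsilon}|T|_r$.
\end{lemma}

{\it Proof.} We may assume that $T$ is homogeneous, of degree $b\geq1$. The terms of
$L_Z^{i-1}T$ have degree at most $b+2m(i-1)$. Hence
$$|L_Z^kT|_r\leq\epsilon^k\prod_{i=1}^k\Big(i+\frac b{2m}\Big)|T|_r,\qquad
|e^{L_Z}T|_r\leq(1-\epsilon)^{-1-b/2m}|T|_r\leq e^{2\epsilon+\epsilon b/m}|T|_r .$$
Since $e^{L_Z}T$ has order at least $b$, replacing $r$ by $re^{-\epsilon/m}$ gains the
factor $e^{-\epsilon(b-1)/m}$. \hfill$\square$\\

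{\it Proof of Proposition \ref{prop:newton}.} Choose $r_0$ with $|\Pi|_{r_0}<\infty$, and
put $M=e^3\max(1,|\Pi|_{r_0})$. Define $\epsilon_k=2^{-k-1}$ and
$$s_k=2^{-k}\log\frac{2^{k+1}CM\,\Omega(2^{k+1})}{\epsilon_k},\qquad
r_{k+1}=r_k\exp(-s_k-2^{-k}\epsilon_k).$$
By assumption $\sum s_k<\infty$, so $r_k$ decreases to a limit $r_\infty>0$.

Run the recurrence (\ref{eq:rec}) with primitives of least norm. We claim that
$$|\Pi^k|_{r_k}\leq e^{3(\epsilon_0+\dots+\epsilon_{k-1})}|\Pi|_{r_0}\leq M .$$
Assume this for $k$, and let $m=2^k$. By (\ref{eq:shrink}) and the definition of $\Omega$,
$$2Cm\,|Z^k|_{r_ke^{-s_k}}\leq2Cm\,\Omega(2m)\,e^{-ms_k}M=\epsilon_k .$$
Lemma \ref{lem:lie} then gives $|e^{L_{Z^k}}T|_{r_{k+1}}\leq e^{3\epsilon_k}|T|_{r_k}$ for
every $T$. Taking $T=\Pi^k$ proves the claim for $k+1$.

Now apply the same inequality to the coordinate functions $x_i$. The series
$e^{L_{Z^k}}\cdots e^{L_{Z^0}}x_i$ are bounded in the norm $|\cdot|_{r_\infty}$, and each
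of their Taylor coefficients is eventually constant. Their limits are therefore analytic.
They are the components of a map $\Phi$, tangent to the identity, with
$\Phi^*\Pi=\lim\Pi^k=\Pi_1$. \hfill$\square$

\section{Magnetic Poisson structures and divergence}\label{sec:div}

Let $q\in\bbK^n$, $n\geq 1$, and let $c\in\bbK^m$, $m\geq0$, be a parameter. All
differential forms in $q$ below are taken along the fibers $c=\mathrm{const}$. Let
$B=\sum_{i<j}B_{ij}(q,c)\,dq_i\wedge dq_j$ be an analytic closed $2$-form which vanishes
at the origin, and let $B_1$ be its linear part in $(q,c)$. We say that $B$ is
linearizable if $B=\Psi^*B_1$ for a change of coordinates of the form
$\Psi(q,c)=(q'(q,c),c'(c))$ fixing the origin.

Define $\Pi_B$ on $\bbK^{2n+m+1}$, with coordinates $(e,q,c,x)$, by
\begin{equation}\label{eq:mag}
\{e_i,q_j\}=x\,\delta_{ij},\qquad\{e_i,e_j\}=B_{ij}(q,c),
\end{equation}
the other brackets being zero. The Jacobi identity is equivalent to $dB=0$. The linear
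part of $\Pi_B$ is $\Pi_{B_1}$. Its Lie algebra is nilpotent, since it is graded by
$\deg e=1$, $\deg q=\deg c=2$, $\deg x=3$. For $x\neq0$ the symplectic leaves are the
fibers of $(c,x)$. Inverting the matrix (\ref{eq:mag}), we find their symplectic form:
\begin{equation}\label{eq:omega}
\omega_B=\frac1x\sum dq_i\wedge de_i+\frac1{x^2}B .
\end{equation}

\begin{prop}\label{prop:mag}
If $B$ is linearizable formally, analytically or smoothly, then so is $\Pi_B$, in the same
category. If $\Pi_B$ is analytically linearizable, then so is $B$.
\end{prop}

{\it Proof.} Let $B=\Psi^*B_1$. Lift $\Psi$ by $x'=x$ and
$\sum e'_i\,dq'_i=\sum e_i\,dq_i$. The lift pulls $\omega_{B_1}$ back to $\omega_B$, so it
linearizes $\Pi_B$.

Conversely, let $(e',q',c',x')$ be analytic linearizing coordinates for $\Pi_B$, tangent
to the original ones. The Casimir functions of $\Pi_B$ depend only on $(c,x)$, so this is
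true of $c'$ and $x'$. The coefficients of $\wedge^n\Pi_B$ generate the ideal $(x^n)$,
which must equal $(x'^n)$. Hence $x'=g(c,x)\,x$, with $g(0)=1$. Write (\ref{eq:omega}) in
both coordinate systems and multiply by $x^2$:
$$x\sum dq_i\wedge de_i+B=\frac xg\sum dq'_i\wedge de'_i+\frac1{g^2}B_1(q',c').$$
Restrict this identity to $x=0$, $e=0$. We get $B=g(c,0)^{-2}\Psi^*B_1$, where $\Psi$ is
the restriction of $(q',c')$, which is tangent to the identity. Multiplying $\Psi$ by a
function $\rho(c)$ multiplies $\Psi^*B_1$ by $\rho^3$, because $B_1$ is linear. So
$g(c,0)^{-2/3}\Psi$ linearizes $B$. \hfill$\square$\\

We first apply this with $n=3$ and $q=(p,z,b)$. Let $\sigma=\alpha\,dp+\beta\,dz$ be an
analytic $1$-form in the plane, depending on $c$ and vanishing at the origin. Its kernel
is spanned by $w=-\beta\,\partial_p+\alpha\,\partial_z$. Denote the linear parts by
$\sigma_1$ and $w_1$. Put $B=d(b\,\sigma)$, that is,
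\begin{equation}\label{eq:B}
B_{31}=\alpha,\qquad B_{32}=\beta,\qquad B_{12}=b(\partial_p\beta-\partial_z\alpha).
\end{equation}
We say that the foliation $\sigma=0$ is linearizable if $\sigma=g\,\varphi^*\sigma_1$ for
a non-vanishing function $g$ and a change of coordinates
$\varphi(p,z,c)=(p',z',c'(c))$ fixing the origin. Equivalently, $w$ is a non-vanishing
multiple of $\varphi^*w_1$.

\begin{lemma}\label{lem:plane}
If the foliation $\sigma=0$ is linearizable formally, analytically or smoothly, then so is
$B=d(b\,\sigma)$. If $B$ is analytically linearizable, then so is the foliation, by a map
$\varphi$ tangent to the identity.
\end{lemma}

{\it Proof.} For the first assertion, complete $\varphi$ by $b'=g\,b$. For the second,
note that $B=\iota_V(dp\wedge dz\wedge db)$, with
$V=w+b(\partial_p\beta-\partial_z\alpha)\partial_b$. If $B=\Psi^*B_1$, with $\Psi$ tangent
to the identity, then $V=J\,\Psi^*V_1$, where $V_1$ is the linear part of $V$ and $J$ is
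the Jacobian of $\Psi$ along the fibers. The field $V$ is tangent to $b=0$, where it
equals $w$. The $(p,z)$-components of $V_1$ are those of $w_1$, and do not involve $b$.
Hence the restriction $\varphi$ of $(p',z',c')$ to $b=0$ satisfies $w=J\,\varphi^*w_1$.
\hfill$\square$\\

{\it Proof of Theorem \ref{thm:div}.} (a) Take $m=1$, $f=p^2/(1-p)$, and
$$\sigma=(1-p)\big(c\,dz+(z+f)\,dp\big).$$
By (\ref{eq:B}), $\Pi_B$ is the bracket (\ref{eq:example}). If $u(p,c)$ has order $\geq2$
and satisfies
\begin{equation}\label{eq:eulerode}
u+c\,\partial_pu=f,
\end{equation}
then $z'=z+u$ gives $c\,dz+(z+f)\,dp=c\,dz'+z'\,dp$, which linearizes the foliation. The
operator $c\,\partial_p$ is nilpotent in each degree, so (\ref{eq:eulerode}) has the
unique formal solution
$$u=\sum_{k\geq0}(-c)^k\,\partial_p^kf .$$
When $\bbK=\bbR$ it also has the smooth solution
$\int_0^\infty e^{-t}\tilde f(p-ct)\,dt$, where $\tilde f$ is smooth, compactly supported
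and equal to $f$ near $0$. So $\Pi_B$ is formally and smoothly linearizable.

Suppose that it is analytically linearizable. By Proposition \ref{prop:mag} and
Lemma \ref{lem:plane}, so is the foliation. The field $w_1=-c\,\partial_p+z\,\partial_z$
is tangent to $z=0$. Therefore $-c\,\partial_p+(z+f)\,\partial_z$ is tangent to an
analytic hypersurface $z=-u(p,c)$, with $u$ of order $\geq2$. This tangency is exactly
Equation (\ref{eq:eulerode}). But then $u(0,c)=\sum_{k\geq2}k!\,(-c)^k$ would converge,
which is absurd.

(b) Take two parameters $(c,a)$, and $\sigma=c\,dz+(z+f)\,dp$ with $f=a^2/(1-ap)$. The
solution of (\ref{eq:eulerode}) now has $u|_{p=0}=\sum_kk!\,(-c)^ka^{k+2}$. As in (a), the
structure $\Pi_B$ on $\bbK^9$ is formally but not analytically linearizable. Let $W$ be
the diagonal linear vector field with the weights
$$\begin{array}{c|ccccccccc}
 & e_1&e_2&e_3&p&z&b&c&a&x\\ \hline
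\hbox{weight}&2&5&-4&1&-2&7&1&-1&3
\end{array}$$
Both $f$ and $u$ have weight $-2$. By (\ref{eq:mag}) and (\ref{eq:B}), $W$ preserves
$\Pi_B$, and it commutes with the formal linearization, which is the lift of $z'=z+u$.
Add a coordinate $h$. Then $\tilde\Pi=\Pi_B+\partial_h\wedge W$ is a formally linearizable
Poisson structure on $\bbK^{10}$, whose linear part has the required form.

Suppose that $\tilde\Pi$ has analytic linearizing coordinates, tangent to the original
ones and denoted by primes. The coefficients of $\wedge^4\tilde\Pi$ generate the ideal
$x^3\cdot(x,c,a)$, and their greatest common divisor is $x^3$. Hence $x'=g\,x$, with
$g(0)=1$.

We may assume that $g=1$, by Moser's path method. Indeed, write $X_F=\{F,\cdot\}$. For
$0\le t\le1$ the vector field
$$Y_t=X_{\log(xg^t)}=-3\,\partial_h+tX_{\log g}$$
is analytic, and equals $-3\,\partial_h$ at the origin. Let $K_t$ be the solution of
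$Y_t(K_t)=\log g$ which vanishes on $h=0$. It has order $\geq2$, and
$X_{K_t}(xg^t)=-xg^t\log g$. So the flow of $X_{K_t}$ is tangent to the identity,
preserves $\tilde\Pi$, and at time $t$ pulls $xg^t$ back to $x$. We pull back the primed
coordinates by its time-one map.

Now $x'=x$. The primed coordinates other than $h'$ commute with $x$, so they do not depend
on $h$. They therefore linearize $\Pi_B$, a contradiction.

(c) Take $m=0$ and $\sigma_1=z\,dp+\theta p\,dz$. By (\ref{eq:B}), the linear part of
$\Pi_B$ is the Lie algebra of the statement. Since $\theta$ is not a Bruno number, there
is a non-linearizable holomorphic germ of $(\bbC,0)$ with multiplier $e^{-2\pi i\theta}$
\cite{Yo}. By \cite{PY}, it is the holonomy of a separatrix of a foliation $\sigma=0$ with
linear part $\sigma_1$. This foliation is not analytically linearizable. It is formally
linearizable, because $\theta$ is irrational. Apply Lemma \ref{lem:plane} and
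Proposition \ref{prop:mag}. \hfill$\square$\\

{\it Proof of Theorem \ref{thm:vf}.} Write $v=\sum v_j(p)\,\partial/\partial p_j$, and let
$\Lambda$ be the matrix of its linear part. Take $q=(p,\eta,t)\in\bbK^{2n+1}$ and one
parameter $c$. Put $H=\sum\eta_jv_j(p)$, and define $\Pi_v=\Pi_B$, where
$$B=d\Big(c\sum\eta_j\,dp_j+H\,dt\Big)=c\sum d\eta_j\wedge dp_j+dH\wedge dt .$$
The form $B_1$ is obtained in the same way from the linear part of $v$. A linearization of
$v$, lifted to the cotangent variables $(p,\eta)$, linearizes $B$. This proves (i).

For (ii), Proposition \ref{prop:mag} gives $B=\Psi^*B_1$, with $\Psi=(p',\eta',t',c')$
analytic and tangent to the identity. Put
$$X=\sum v_j\frac\partial{\partial p_j}-\sum\frac{\partial H}{\partial p_j}
\frac\partial{\partial\eta_j},\qquad V=X-c\frac\partial{\partial t}.$$
For $c\neq0$, $V$ spans the kernel of $B$. Comparing the terms without $dt$, we see that
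$B^n$ is a non-zero constant multiple of $c^{n-1}\iota_V\mathrm{vol}$, where
$\mathrm{vol}$ is the standard volume form in $q$. The same holds for $B_1$ and the linear
part $V_1$ of $V$. Since $c'/c$ is a unit, $V=g\,\Psi^*V_1$ for an analytic function $g$
with $g(0)=1$. In particular
\begin{equation}\label{eq:V}
V(p')=g\,\Lambda p',\qquad V(t')=-g\,c'.
\end{equation}
The field $V$ is tangent to $S=\{\eta=t=c=0\}$, where it equals $v$. So $\varphi=p'|_S$ is
a local diffeomorphism with $v(\varphi)=g\,\Lambda\varphi$. It linearizes $v/g|_S$.

Suppose now that $v$ has no non-constant analytic first integral. Expand
$t'=\tau_0+c\,\tau_1+O(c^2)$. Since $c'=c+O(c^2)$, the second equation of (\ref{eq:V})
gives
$$X(\tau_0)=0,\qquad g|_{c=0}=\partial_t\tau_0-X(\tau_1).$$
As $X$ commutes with $\partial_t$, the function $\partial_t\tau_0|_S$ is a first integral
of $v$, so it is identically $1$. Thus $g=1-v(\tau)$ on $S$, where $\tau=\tau_1|_S$. The
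local diffeomorphism $\tilde\varphi=e^{\tau\Lambda}\varphi$ then satisfies
$v(\tilde\varphi)=(v(\tau)+g)\Lambda\tilde\varphi=\Lambda\tilde\varphi$, and linearizes
$v$. \hfill$\square$

\section{Lie algebroids}\label{sec:alg}

A Lie algebroid $A$ is encoded by a fiberwise linear Poisson structure $\Pi$ on $A^*$ (see
\cite{DZ}). If $F$ denotes the Euler vector field of the fibers, fiberwise linearity means
that $L_F\Pi=-\Pi$. When the anchor vanishes at $0$, the linear part of $\Pi$ at the
origin is $\mathfrak a\ltimes(\bbK^n)^*$, and it encodes the linear part of $A$.

\begin{lemma}\label{lem:alg}
$A$ is formally (analytically) linearizable if and only if $\Pi$ is.
\end{lemma}

{\it Proof.} A linearization of $A$ induces one of $\Pi$. Conversely, let $Z$ be as in
Lemma \ref{lem:euler}, and decompose it into homogeneous components for the dilations of
the fibers. Since $\Pi$ is homogeneous, the component $Z^{(0)}$ which commutes with $F$
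satisfies $L_{Z^{(0)}}\Pi=-\Pi$. It has linear part $E$, and it converges if $Z$ does. The
change of coordinates tangent to the identity which linearizes $Z^{(0)}$ is unique, so it
commutes with the dilations of the fibers. It is therefore a vector bundle automorphism,
and it linearizes $\Pi$, hence $A$. \hfill$\square$\\

The first assertion of Theorem \ref{thm:algebroid} follows from this lemma and
Theorem \ref{thm:conv}. For the second one, observe that the bracket (\ref{eq:example}) is
fiberwise linear if $(e_1,e_2,q_3)$ are taken as fiber coordinates and $(e_3,q_1,q_2,c,x)$
as base coordinates. It thus defines a polynomial Lie algebroid of rank $3$ over $\bbK^5$.
Its isotropy algebra at $0$ is the Heisenberg algebra $[e_1,e_2]=-q_3$, which acts on the
base by nilpotent operators. By Lemma \ref{lem:alg} and Theorem \ref{thm:div}(a), this
algebroid is formally but not analytically linearizable. \hfill$\square$

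\begin{thebibliography}{99}

\bibitem{Br}
A.D. Bruno, {\it Analytic form of differential equations}, Trans. Moscow Math. Soc. 25
(1971), 131--288.

\bibitem{Co}
J.F. Conn, {\it Normal forms for analytic Poisson structures}, Ann. of Math. (2) 119
(1984), 577--601; correction, ibid. 125 (1987), 433--436.

\bibitem{Du}
J.-P. Dufour, {\it Lin\'earisation de certaines structures de Poisson}, J. Differential
Geom. 32 (1990), 415--428.

\bibitem{DZaff}
J.-P. Dufour, Nguyen Tien Zung, {\it Nondegeneracy of the Lie algebra
$\mathfrak{aff}(n)$}, C. R. Math. Acad. Sci. Paris 335 (2002), 1043--1046.

\bibitem{DZ}
J.-P. Dufour, Nguyen Tien Zung, Poisson structures and their normal forms, Progress in
Mathematics 242, Birkh\"auser, 2005.

\bibitem{Ho}
L. H\"ormander, An introduction to complex analysis in several variables, third edition,
North-Holland, 1990.

\bibitem{Li}
R.G. Littlejohn, {\it A guiding center Hamiltonian: a new approach}, J. Math. Phys. 20
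(1979), 2445--2458.

\bibitem{LS}
E. Lombardi, L. Stolovitch, {\it Normal forms of analytic perturbations of
quasihomogeneous vector fields: rigidity, invariant analytic sets and exponentially small
approximation}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 43 (2010), 659--718.

\bibitem{Me}
E. Meinrenken, {\it Euler-like vector fields, normal forms, and isotropic embeddings},
Indag. Math. 32 (2021), 224--245.

\bibitem{Mo}
J.-C. Molinier, {\it Lin\'earisation de structures de Poisson}, thesis, Montpellier, 1993.

\bibitem{PY}
R. P\'erez-Marco, J.-C. Yoccoz, {\it Germes de feuilletages holomorphes \`a holonomie
prescrite}, Ast\'erisque 222 (1994), 345--371.

\bibitem{Ru}
H. R\"ussmann, {\it Stability of elliptic fixed points of analytic area-preserving
mappings under the Bruno condition}, Ergodic Theory Dynam. Systems 22 (2002), 1551--1573.

\bibitem{St}
L. Stolovitch, {\it Sur les structures de Poisson singuli\`eres}, Ergodic Theory Dynam.
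Systems 24 (2004), 1833--1863.

\bibitem{We}
A. Weinstein, {\it The local structure of Poisson manifolds}, J. Differential Geom. 18
(1983), 523--557.

\bibitem{Yo}
J.-C. Yoccoz, {\it Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques},
Ast\'erisque 231 (1995), 3--88.

\bibitem{Zu}
Nguyen Tien Zung, {\it Levi decomposition of analytic Poisson structures and Lie
algebroids}, Topology 42 (2003), 1403--1420.

\end{thebibliography}

\end{document}
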